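\documentclass[11pt]{llncs}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{cite}

\begin{document}

\title{Chromatic Clustering without Peeling: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Chromatic $k$-means clustering ($k$-CMeans) asks for the cheapest way to split colored points in $\mathbb{R}^d$ into $k$ clusters, none of which repeats a color. Ding and Xu proved that, for $n$ colors, a $(1+\epsilon)$-approximation can be found with constant probability in $O(2^{poly(k/\epsilon)}n(\log n)^{k+1}d)$ time. We give a short, self-contained proof of this theorem, with the better running time $2^{O(\frac{k}{\epsilon}\log\frac{k}{\epsilon})}nd$ first reached by Bhattacharya, Jaiswal and Kumar. The algorithm is a reduced form of theirs, and the analysis is new. It rests on one statement, the {\em Proxy Lemma}, in which a point is replaced by its nearest known center whenever the move is short compared with that point's own distance to the unknown mean. This rule removes the case distinctions of the earlier proofs. No grid, guessed radius, coreset or initial approximation is needed.
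\end{abstract}

\section{Introduction}
\label{sec-intro}

In ordinary $k$-means clustering, every point joins its nearest center. Side constraints can forbid this, and a basic example is {\em chromatic clustering} \cite{DX12}. The input consists of $n$ color classes, each with at most $k$ points of $\mathbb{R}^d$, and the points of a class must go to different clusters. The problem is called $k$-CMeans when the cost is the sum of squared distances to the centers, and $k$-CMedians when the distances are not squared. We think of $k$ as small and $d$ as large.

The main theorem of Ding and Xu \cite[Theorem 5]{DX12} states that a randomized algorithm finds a $(1+\epsilon)$-approximation for $k$-CMeans, with constant probability, in $O(2^{poly(k/\epsilon)}n(\log n)^{k+1}d)$ time. This paper gives a simpler proof of that theorem.

\textbf{Motivation:} The problem arose in cell biology, where the copies of a chromosome in one cell have to be assigned to different groups \cite{DX12}. It also shows the main obstacle in constrained clustering. An optimal cluster may contain a tiny fraction of the input, and its points may sit beside the centers of other clusters. Uniform sampling then misses it, and so does sampling that favors points far from the known centers.

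\textbf{Related works:} The proof in \cite{DX12} estimates the optimal cost, guesses the radii of peeling spheres, and searches grids inside simplices. It was extended to general constraints in \cite{DX15}.

The closest work to ours, and the simplest earlier proof that we know to start from scratch, is by Bhattacharya, Jaiswal and Kumar \cite{BJK}. They reach time $2^{O(\frac{k}{\epsilon}\log\frac{k}{\epsilon})}nd$ with $D^2$-sampling \cite{AV07,ORSS,JKS}. Each new center is an average of sampled points and copies of old centers, and the copies act as proxies for points that are unlikely to be sampled. We take both the algorithmic idea and the use of proxies from them. Their analysis has two cases, according to the share of the sampling probability held by the next cluster. When the share is small, they approximate the cluster by a convex combination of old centers. When it is large, they move all points within a common radius onto the old centers and bound the number of moved points. They then estimate the mean and variance of the modified cluster, and extract a uniform sample of it from a larger $D^2$-sample.

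The constants of \cite{BJK} were improved in \cite{FHHW}. A version with one round of sampling appears in \cite{BGJK}; it keeps the two cases and starts from a constant approximation for $k$-means. Other schemes for constrained clustering depend on coreset constructions \cite{CL19,BGI}.

Two more ideas come from the unconstrained problem. Counting the optimal clusters that are already well served is the method of \cite{ADK}, and our choice of the next cluster adapts an averaging step of \cite{JKY}. The latter paper also shows that a point with a low sampling probability is close to the known centers, relative to its own cost plus the average cost in its cluster. We turn this around and use a relative bound as the definition of a point that may be moved.

\subsection{Main Results and Techniques}

\begin{itemize}
\item {\bf Proxy Lemma:} Let $m$ be the mean of an unknown cluster and $t$ the sample size. We move a point $p$ onto its nearest known center if the move has length at most $\|p-m\|/\sqrt t$. The error of each move is charged to the cost of that same point, so the moved points never have to be counted. By the triangle inequality, a point that stays is nearly as far from the known centers as $m$ is, up to a factor $2\sqrt t$, so it is easy to sample. A pointwise comparison of two distributions finishes the proof.

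\item {\bf $(1+\epsilon)$-approximation:} We solve $k$-CMeans to within $1+\epsilon$ in $2^{O(\frac{k}{\epsilon}\log\frac{k}{\epsilon})}nd$ time. This implies the theorem of \cite{DX12} and matches the bound of \cite{BJK}. We select the next cluster by the distance from its {\em mean} to the known centers, not by its sampling probability. The two cases of \cite{BJK} then become a single application of the Proxy Lemma, and the first center needs no separate argument. The only inequalities used are convexity, the triangle inequality and Markov's inequality.

\item {\bf Extension to $k$-CMedians:} The same counting gives a $(2+\epsilon)$-approximation, which implies the $(5+\epsilon)$-approximation of \cite{DX12}. This part is not needed for the main theorem.
\end{itemize}

\section{Preliminaries}
\label{sec-pre}

Throughout, $k\ge2$ and $0<\epsilon\le1$. An instance is a family $\mathcal{G}=\{G_1,\dots,G_n\}$ of color classes, each with at most $k$ points of $\mathbb{R}^d$. We write $P$ for their union. Input points with equal coordinates count as different elements of $P$.

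\begin{definition}[Chromatic Partition]
A partition of $P$ into possibly empty sets $U_1,\dots,U_k$ is chromatic if $|U_j\cap G_i|\le1$ for all $i$ and $j$.
\end{definition}

\begin{definition}[$k$-CMeans and $k$-CMedians]
A solution consists of a chromatic partition $U_1,\dots,U_k$ and centers $c_1,\dots,c_k\in\mathbb{R}^d$, which may coincide. Its cost is $\sum_j\sum_{p\in U_j}\|p-c_j\|^2$ in $k$-CMeans and $\sum_j\sum_{p\in U_j}\|p-c_j\|$ in $k$-CMedians.
\end{definition}

The costs in \cite{DX12} carry a factor $1/n$, which does not affect approximation ratios. Once the centers are fixed, the color classes do not interact. The best partition is therefore obtained from a minimum weight matching of each $G_i$ into $\{1,\dots,k\}$, in $O(k^3nd)$ time overall. As in \cite{DX12}, we call this step {\bf bipartite matching}. We count arithmetic operations on real numbers, and charge $O(N)$ for a draw from an explicit distribution on $N$ items.

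For a nonempty $Q\subseteq P$ with mean $m$, let $V(Q)=\sum_{p\in Q}\|p-m\|^2$. The next two identities are standard (see \cite{IKI}).

\begin{lemma}
\label{lem-mean}
(a) For every $c\in\mathbb{R}^d$, $\sum_{p\in Q}\|p-c\|^2=V(Q)+|Q|\,\|m-c\|^2$.

\noindent (b) If $\bar u$ is the mean of $t$ independent uniform points of $Q$, then $\mathbb{E}\|\bar u-m\|^2=V(Q)/(t|Q|)$.
\end{lemma}
\begin{proof}
Expand the squares. The cross terms vanish because $\sum_{p\in Q}(p-m)=0$ and, in (b), because the points are independent.
\qed
\end{proof}

\section{$(1+\epsilon)$-Approximation Algorithm}
\label{sec-ptas}

We first show how to approximate the mean of one unknown set, and then apply this $k$ times.

\subsection{Proxy Lemma}

For a finite nonempty set $C\subset\mathbb{R}^d$ of known centers, put
\[
D(x)=\min_{c\in C}\|x-c\|,\qquad \Phi=\sum_{p\in P}D(p)^2 .
\]
A {\em mixed sample} with respect to $C$ is a random element of the disjoint union $P\sqcup C$. With probability $1/2$ it is a uniform element of $C$. Otherwise it is a point of $P$, where $p$ is chosen with probability $D(p)^2/\Phi$. If $\Phi=0$, it is always a uniform element of $C$.

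\begin{lemma}[Proxy Lemma]
\label{lem-proxy}
Let $Q\subseteq P$ be nonempty with mean $m$, and let $K\ge|C|$ satisfy $\Phi\le K|Q|D(m)^2$. Let $c$ be the mean of $t\ge1$ independent mixed samples. Then, with probability at least $\frac12(8Kt)^{-t}$,
\begin{equation}
|Q|\,\|c-m\|^2\le 8V(Q)/t. \label{for-goal}
\end{equation}
\end{lemma}
\begin{proof}
Give each $p\in Q$ a proxy $p'\in P\sqcup C$ by the rule
\[
p'=\begin{cases}
\text{a point of $C$ nearest to $p$} & \text{if } D(p)\le\|p-m\|/\sqrt t,\\
p & \text{otherwise.}
\end{cases}
\]
Thus $\|p'-p\|^2\le\|p-m\|^2/t$ for every $p\in Q$. Let $\nu$ be the distribution of the proxy of a uniform point of $Q$, and let $\mu$ be the distribution of a mixed sample.

\smallskip
\noindent{\em Samples from $\nu$ succeed with probability at least $1/2$.}
Let $u_1,\dots,u_t$ be independent uniform points of $Q$. Let $\bar u$ be their mean and $c'$ the mean of their proxies. By convexity,
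\[
\|c'-m\|^2\le 2\|\bar u-m\|^2+2\|c'-\bar u\|^2\le 2\|\bar u-m\|^2+\frac2t\sum_{i=1}^t\|u_i'-u_i\|^2 .
\]
Both $\|\bar u-m\|^2$ and each $\|u_i'-u_i\|^2$ have expectation at most $V(Q)/(t|Q|)$, by Lemma \ref{lem-mean}(b) and by the rule, respectively. Hence $|Q|\,\mathbb{E}\|c'-m\|^2\le4V(Q)/t$. By Markov's inequality, $c'$ satisfies (\ref{for-goal}) with probability at least $1/2$.

\smallskip
\noindent{\em Pointwise, $\mu\ge\nu/(8Kt)$.}
For $x\in C$ this holds because $\mu(x)\ge1/(2K)$ and $\nu(x)\le1$. Any other element in the support of $\nu$ is a point $p\in Q$ that is its own proxy, so $\nu(p)=1/|Q|$ and $\|p-m\|<\sqrt t\,D(p)$. In particular $\Phi>0$, and
\[
D(m)\le\|m-p\|+D(p)\le2\sqrt t\,D(p).
\]
It follows that
\[
\mu(p)=\frac{D(p)^2}{2\Phi}\ge\frac{D(m)^2}{8t\Phi}\ge\frac{1}{8Kt|Q|}=\frac{\nu(p)}{8Kt}.
\]

So every sequence of $t$ samples is at least $(8Kt)^{-t}$ times as likely under $\mu$ as under $\nu$. Summing over the sequences whose mean satisfies (\ref{for-goal}) proves the lemma.
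\qed
\end{proof}

\subsection{Sampling Algorithm}

\noindent\textbf{Algorithm overview:} A trial grows a set of centers from the origin, adding the mean of a few mixed samples in each of $k$ rounds. It then tests all $k$-tuples of these centers. The proxies exist only in the analysis, so the algorithm does not have to guess them.

\medskip
\noindent\textbf{Algorithm $k$-CMeans}
\newline\textbf{Input:} $\mathcal{G}$, $k$ and $\epsilon$.
\newline\textbf{Output:} A chromatic partition and its $k$ centers.
\begin{enumerate}
\item Set $t=\lceil16/\epsilon\rceil$, $K=4k/\epsilon$ and $\gamma=\frac12(8Kt)^{-t}$.
\item Perform $\lceil\gamma^{-k}\rceil$ independent trials of the following form.
\begin{enumerate}
\item Start with $C=\{0\}$.
\item In each of $k$ rounds, draw $t$ independent mixed samples with respect to the current $C$, and then add their mean to $C$.
\item Run bipartite matching on every tuple in $C^k$.
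\end{enumerate}
\item Return the cheapest solution found.
\end{enumerate}

\begin{theorem}
\label{the-ptas}
Algorithm $k$-CMeans runs in $2^{O(\frac{k}{\epsilon}\log\frac{k}{\epsilon})}nd$ time, and returns a $(1+\epsilon)$-approximation for $k$-CMeans with probability at least $1-1/e$.
\end{theorem}

\subsection{Proof of Theorem \ref{the-ptas}}
\label{sec-proof}

Fix an optimal solution, and let $Opt_j$ range over its nonempty clusters, of which there are at most $k$. Let $m_j$ be the mean of $Opt_j$ and $V_j=V(Opt_j)$. By Lemma \ref{lem-mean}(a), the optimal cost is $V=\sum_jV_j$. For the current set $C$, define
\[
X_j=|Opt_j|\,D(m_j)^2,\qquad X=\sum_jX_j .
\]
By Lemma \ref{lem-mean}(a) again, sending each whole cluster $Opt_j$ to a point of $C$ nearest to $m_j$ costs exactly $V+X$. Sending every point to its own nearest center costs no more, so
\begin{equation}
\Phi\le V+X. \label{for-phi}
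\end{equation}
Call $C$ {\em good} if $X\le\epsilon V$. In that case some tuple in $C^k$, together with the optimal partition, costs at most $(1+\epsilon)V$, and bipartite matching on this tuple does at least as well. It is therefore enough to find a good set.

\begin{lemma}
\label{lem-trial}
A trial ends with a good set with probability at least $\gamma^k$.
\end{lemma}
\begin{proof}
Call $Opt_j$ {\em settled} if $X_j\le\epsilon V_j/2$. Adding a point to $C$ increases no $X_j$, so settled clusters stay settled and a good set stays good.

Suppose that $C$ is not good at the start of a round, that is, $X>\epsilon V$. The settled clusters contribute at most $\epsilon V/2<X/2$ to $X$. Hence some unsettled cluster has $X_j\ge X/(2k)$, and (\ref{for-phi}) gives
\[
\Phi\le V+X\le\frac{2X}{\epsilon}\le\frac{4k}{\epsilon}X_j=K|Opt_j|\,D(m_j)^2 .
\]
Since also $|C|\le k\le K$, the Proxy Lemma applies with $Q=Opt_j$. Whatever happened in earlier rounds, with probability at least $\gamma$ the new center $c$ satisfies
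\[
|Opt_j|\,\|c-m_j\|^2\le8V_j/t\le\epsilon V_j/2,
\]
and $Opt_j$ becomes settled.

By induction on $i$, with probability at least $\gamma^i$ the set $C$ after $i$ rounds is good or has at least $i$ settled clusters. For $i=k$, the second alternative means that all clusters are settled, and then $C$ is good too.
\qed
\end{proof}

\noindent\textbf{Success probability:} By Lemma \ref{lem-trial}, the probability that no trial ends with a good set is at most $(1-\gamma^k)^{\gamma^{-k}}\le1/e$.

\smallskip
\noindent\textbf{Running time:} As $|P|\le kn$, a round takes $O((k+t)knd)$ time. Each trial has $k$ rounds and tests at most $(k+1)^k$ tuples, at $O(k^3nd)$ time per tuple. The number of trials is $\lceil2^k(8Kt)^{kt}\rceil=2^{O(\frac{k}{\epsilon}\log\frac{k}{\epsilon})}$. Multiplying these bounds completes the proof of Theorem \ref{the-ptas}.
\qed

\section{Extension to Chromatic $k$-Medians Clustering}

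For $k$-CMedians we modify the algorithm as follows. Mixed samples use $D(p)$ in place of $D(p)^2$, so that $\Phi=\sum_{p\in P}D(p)$. We set $t=1$ and $\gamma=\epsilon^3/(480k)$, and the matchings use unsquared distances. The ratio below is not new: $2+\epsilon$ is known for constrained metric $k$-median when input points may serve as centers \cite{GJK20}, and $1+\epsilon$ is known in Euclidean space by longer arguments \cite{DX15,BJK}. The proof follows the pattern of \cite{ADK}.

\begin{theorem}
The modified algorithm runs in $(k/\epsilon)^{O(k)}nd$ time, and returns a $(2+\epsilon)$-approximation for $k$-CMedians with probability at least $1-1/e$.
\end{theorem}
\begin{proof}
Let $m_j$ be the center of the nonempty optimal cluster $Opt_j$. Put $V_j=\sum_{p\in Opt_j}\|p-m_j\|$ and $X_j=|Opt_j|D(m_j)$, and let $V$ and $X$ be their sums. By the triangle inequality, some tuple in $C^k$ has a solution of cost at most $V+X$, and $\Phi\le V+X$. Now call $C$ good if $X\le(1+\epsilon)V$, and call $Opt_j$ settled if $X_j\le(1+\epsilon/2)V_j$.

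If $C$ is not good, the unsettled clusters contribute at least $X-(1+\epsilon/2)V\ge\epsilon X/4>0$ to $X$, and $\Phi\le2X$. So some unsettled cluster has $X_j\ge\epsilon\Phi/(8k)$. Let $r=V_j/|Opt_j|$, and let $B$ consist of the points of $Opt_j$ within distance $(1+\epsilon/4)r$ of $m_j$. Markov's inequality gives $|B|\ge\epsilon|Opt_j|/5$. Since $D(m_j)>(1+\epsilon/2)r$, every $p\in B$ has
\[
D(p)\ge D(m_j)-(1+\epsilon/4)r\ge\epsilon D(m_j)/6>0 .
\]
A mixed sample thus lies in $B$ with probability at least $\epsilon^2X_j/(60\Phi)\ge\gamma$, and any point of $B$ settles $Opt_j$. The induction over the rounds, the success probability and the time per trial are as in Section \ref{sec-proof}. There are $\lceil\gamma^{-k}\rceil=(k/\epsilon)^{O(k)}$ trials.
\qed
\end{proof}

\end{document}
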